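\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\parskip \medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\diam}{\mathrm{diam}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Maximal excursion counts of planar Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
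\maketitle

\begin{abstract}
Let $N(x,r)$ be the number of excursions from $x$ to distance $r$ made by a planar Brownian motion before it leaves the unit disc. We prove that $\max_x N(x,r)$ is a.s.\ asymptotic to $2\Lambda\log(1/r)$, where $\Lambda$ is given by a variational formula of Parisi type for the Feller diffusion. We then show that the points where $\limsup_{r\to0}N(x,r)/\log(1/r)=\alpha$ form a set of Hausdorff dimension $2-\alpha/\Lambda$, and that $5/3\le\Lambda<5/2$. This proves a conjecture of A\"id\'ekon, Qian and Zeitouni. As a consequence, the largest number of $\epsilon$-separated times in $[0,1]$ at which the path occupies one point is asymptotic to $\Lambda\log(1/\epsilon)$.
\newline
MSC 2020 \emph{subject classifications.} Primary: 60J65; Secondary: 60G17, 60J80, 28A78.
\end{abstract}

\section{Introduction}

Let $(B_t)$ be a planar Brownian motion started at the origin and let $\tau$ be its exit time from the unit disc. Dvoretzky, Erd\H{o}s and Kakutani~\cite{DEK} proved that the path has points of every finite multiplicity. To measure how often a point is visited, let $N(x,r)$ be the number of excursions from $x$, completed before time $\tau$, that reach distance $r$ from $x$.

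Bass, Burdzy and Khoshnevisan~\cite{BBK} considered the points at which $N(x,r)/\log(1/r)$ converges to $\alpha$ as $r\to0$. They bounded the Hausdorff dimension of this set above by $2-\alpha/e$ and, for $\alpha<1/2$, below by $2-\alpha$. The lower bound was extended to $\alpha<2$ in~\cite{AHS,Jego}. Finding the dimension is Problem~6 in the list of M\"orters and Peres~\cite{MP}. Recently A\"id\'ekon, Qian and Zeitouni~\cite[Theorems~1.1 and~1.3]{AQZ} proved that it equals $2-c^*\alpha$ for $\alpha\le 2/c^*$, where $c^*$ is an implicit constant satisfying
\begin{equation}\label{eq:cstar}
0.613\ldots=2\log(e/2)\le c^*<0.76.
\end{equation}
They obtained the same dimension with the lower limit in place of the limit, and left open the case of the upper limit
\[
u(x)=\limsup_{r\to0}\frac{N(x,r)}{\log(1/r)}.
\]
In~\cite[Remark~1.2]{AQZ} they predict that $\{x:u(x)=\alpha\}$ has dimension $\max\{2-c'\alpha,0\}$ for some constant $c'\in(0,c^*)$.

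In this paper we prove this conjecture and give a formula for $c'$. The same constant determines the growth of $\max_xN(x,r)$.

To define the constant, let $(Z_s)$ be the Feller diffusion on $[0,\infty)$, with generator $z\,\partial_z^2$ and absorbed at $0$. Given $Z_0=z$, the variable $Z_s$ is the sum of a Poisson$(z/s)$ number of independent exponential variables of mean $s$. Equivalently,
\begin{equation}\label{eq:feller}
\E_z\big[e^{-vZ_s}\big]=\exp\Big(-\frac{zv}{1+vs}\Big),\qquad v\ge0.
\end{equation}

\begin{definition}\label{def:Lambda}
Let $0=s_0<\dots<s_K$ and $m_1\ge\dots\ge m_K>0$. Let $m$ be the step function equal to $m_i$ on $[s_{i-1},s_i)$ and to $0$ on $[s_K,\infty)$. Define $\Phi_m(s_K,z)=\1(z>0)$ and
\[
\Phi_m(s,z)=m_i\log\E_z\big[\exp\big(\Phi_m(s_i,Z_{s_i-s})/m_i\big)\big]\quad\text{for } s\in[s_{i-1},s_i).
\]
Thus $\Phi_m$ vanishes at $z=0$ and solves
\[
\partial_s\Phi+z\Big(\partial_z^2\Phi+\frac{(\partial_z\Phi)^2}{m(s)}\Big)=0
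\]
between the times $s_i$. We call $m$ \emph{admissible} if $\partial_z\Phi_m(0,0)\le m(0)$, and we set
\begin{equation}\label{eq:Lambda}
\Lambda=\inf\Big\{m(0)+\int_0^\infty m(s)\,ds:\ m\text{ is admissible}\Big\}.
\end{equation}
\end{definition}

Our first result concerns the largest excursion count at a given scale.

\begin{theorem}\label{thm:max}
Almost surely,
\[
\lim_{r\to0}\ \max_{x\in\R^2}\frac{N(x,r)}{\log(1/r)}=2\Lambda.
\]
\end{theorem}

\begin{theorem}\label{thm:dim}
Let $0\le\alpha\le2\Lambda$. Then, almost surely, the set $\{x:u(x)=\alpha\}$ is non-empty and
\[
\dim_H\{x:u(x)=\alpha\}=2-\frac{\alpha}{\Lambda}.
\]
Almost surely there is no point with $u(x)>2\Lambda$.
\end{theorem}

We prove the upper bounds in both theorems in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}. They match because of a duality for~\eqref{eq:Lambda}, which we establish in Section~\ref{sec:duality}. In Section~\ref{sec:examples} we use two explicit examples to estimate $\Lambda$.

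\begin{proposition}\label{pro:bounds}
We have $5/3\le\Lambda<5/2$.
\end{proposition}

By~\eqref{eq:cstar} this gives $1/\Lambda\le3/5<c^*$. Hence the conjecture of~\cite{AQZ} holds with $c'=1/\Lambda$.

\begin{remark}
If the infimum in~\eqref{eq:Lambda} is restricted to functions with a single positive value, then it equals $e$, the constant in the upper bound of~\cite{BBK}; see Example~\ref{ex:upper}. We do not know a closed form for $\Lambda$, and we do not determine $c^*$.
\end{remark}

Theorem~\ref{thm:max} can also be stated in terms of the times between visits. This gives a quantitative form of the theorem of Dvoretzky, Erd\H{o}s and Kakutani, which we deduce in Section~\ref{sec:lower}.

\begin{corollary}\label{cor:time}
Let $R(\epsilon)$ be the largest cardinality of a subset of $[0,1]$ on which $B$ is constant and whose points are at distance at least $\epsilon$ from each other. Then, almost surely,
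\[
\lim_{\epsilon\to0}\frac{R(\epsilon)}{\log(1/\epsilon)}=\Lambda.
\]
\end{corollary}

{\bf Related results.} Dembo, Peres, Rosen and Zeitouni~\cite{DPRZ} studied thick points defined by the occupation measure. There the limit, the lower limit and the upper limit all give the same Hausdorff dimension. We use their method of counting crossings of nested annuli, together with a multiscale second moment argument. From~\cite{AQZ} we take the use of nearly concentric circles whose logarithmic radii grow geometrically, covers by sets whose size depends on the crossing counts, and the observation that large excursions can be kept from merging at negligible cost. The recursion defining $\Phi_m$ has the form of the one in the Parisi formula for spin glasses, see~\cite{Talagrand}, whose interpretation as a control problem appears in~\cite{AC}. We use no results from that theory.

Throughout, $c$ and $C$ denote positive constants whose values may change from line to line.

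\section{A duality lemma}\label{sec:duality}

In this section we express $\Lambda$ in terms of a Galton--Watson process and prove the duality needed for the lower bounds.

Fix $q>1$ and $K\ge1$. Let $Y_1=1,Y_2,\dots,Y_K$ be the generation sizes of a Galton--Watson process whose offspring variable $\xi$ satisfies $\PP(\xi\ge k)=(q+1)^{-k}$ for $k\ge0$. Write $P$ for the law of $(Y_1,\dots,Y_K)$. For a probability measure $Q\ll P$, let $H_i(Q)$ be the relative entropy of the law of $(Y_1,\dots,Y_i)$ under $Q$ with respect to its law under $P$. Note that $H_1(Q)=0$.

\begin{lemma}\label{lem:duality}
Let $0<\lambda<\Lambda$. For all $q>1$ and $K\ge1$ there is a finitely supported probability measure $Q\ll P$ such that
\[
\lambda\big(\log q+H_i(Q)\big)<q^i\,Q(Y_K>0)\quad\text{for } i=1,\dots,K.
\]
\end{lemma}

The proof uses a discrete version of Definition~\ref{def:Lambda}. Given $m_1\ge\dots\ge m_K>m_{K+1}=0$, set $f_K(y)=\1(y>0)$ and
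\begin{equation}\label{eq:f}
f_{i-1}(y)=m_i\log\E\big[e^{f_i(Y_i)/m_i}\,\big|\,Y_{i-1}=y\big],\qquad 2\le i\le K.
\end{equation}
These functions take values in $[0,1]$. We call the vector $m=(m_1,\dots,m_K)$ \emph{$q$-admissible} if $f_1(1)\le m_1\log q$, and we write
\[
V(m)=\sum_{i=1}^K(m_i-m_{i+1})\,q^i.
\]

\begin{claim}\label{cl:discrete}
The infimum of $V(m)$ over all $q>1$, $K\ge1$ and $q$-admissible vectors $m$ is equal to $\Lambda$.
\end{claim}

\begin{proof}[{\bf Proof}]
For a Markov kernel $U$, a bounded function $f$ and $a>0$, let $U^{(a)}f=a\log U(e^{f/a})$. This is non-decreasing in $f$, and it is non-increasing in $a$ by Jensen's inequality. Also $(U_1U_2)^{(a)}=U_1^{(a)}U_2^{(a)}$. It follows that $\Phi_m$ is unchanged if the partition is refined. Since $\Phi_m(s,z)\le\1(z>0)$ for every $m$, passing to a common refinement also gives
\begin{equation}\label{eq:monotone}
\partial_z\Phi_{m'}(0,0)\le\partial_z\Phi_m(0,0)\quad\text{whenever } m'\ge m.
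\end{equation}
The derivatives exist: if $X$ is an exponential variable of mean $s_1$, then the Poisson description of $Z_{s_1}$ shows that
\begin{equation}\label{eq:derivative}
\partial_z\Phi_m(0,0)=\frac{m_1}{s_1}\Big(\E\big[e^{\Phi_m(s_1,X)/m_1}\big]-1\Big).
\end{equation}

Now take $s_i=q^i-1$ and identify a vector $m$ with the corresponding step function. Summation by parts gives $V(m)=m(0)+\int m$. Let $\Pi_i$ be the kernel sending $z$ to a Poisson variable of mean $z/(s_i-s_{i-1})$. Let $\Gamma_i$ be the kernel sending $y$ to the sum of $y$ independent exponential variables of mean $s_i-s_{i-1}$. Then $\Pi_i\Gamma_i$ is the transition kernel of $Z$ from $s_{i-1}$ to $s_i$, and $\Gamma_{i-1}\Pi_i$ is the transition kernel of $Y$. By~\eqref{eq:derivative}, the step function is admissible if and only if $g(m)\le m_1\log q$, where
\[
g(m)=\Gamma_1^{(m_1)}\Pi_2^{(m_2)}\,\Gamma_2^{(m_2)}\Pi_3^{(m_3)}\cdots\Gamma_{K-1}^{(m_{K-1})}\Pi_K^{(m_K)}f_K\,(1).
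\]
On the other hand,
\[
f_1(1)=\Gamma_1^{(m_2)}\Pi_2^{(m_2)}\,\Gamma_2^{(m_3)}\Pi_3^{(m_3)}\cdots\Gamma_{K-1}^{(m_{K})}\Pi_K^{(m_K)}f_K\,(1).
\]
Hence $g(m)\le f_1(1)$. So every $q$-admissible vector gives an admissible function, and satisfies $V(m)\ge\Lambda$.

The same comparison shows that $f_1(1)$, computed for the vector $\widetilde m=(m_1,m_1,m_2,\dots,m_{K-1})$ of length $K$, is at most $g(m)$. Thus if the step function $m$ is admissible, then $\widetilde m$ is $q$-admissible. Moreover $V(\widetilde m)\le qV(m)$.

Finally, let $m$ be any admissible function and let $m'$ equal $m(q^{i-1}-1)$ on $[q^{i-1}-1,q^i-1)$ for each $i$. Then $m'\ge m$ and $m'(0)=m(0)$, so $m'$ is admissible by~\eqref{eq:monotone}. Since $\int m'\to\int m$ as $q\downarrow1$, the claim follows.
\end{proof}

\begin{proof}[{\bf Proof of Lemma~\ref{lem:duality}}]
The functions
\[
G_i(Q)=\lambda q^{-i}\big(\log q+H_i(Q)\big)-Q(Y_K>0)
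\]
are finite and convex on the convex set of finitely supported probability measures $Q\ll P$. Suppose that no such $Q$ makes them all negative. Then the open convex set
\[
\{v\in\R^K:\ \text{there is a } Q \text{ with } v_i>G_i(Q)\text{ for all } i\}
\]
does not contain the origin, and it is stable under increasing coordinates. A separating hyperplane gives a probability vector $(\theta_i)$ with $\sum_i\theta_iG_i(Q)\ge0$ for all $Q$.

Put $\pi_i=\lambda\theta_iq^{-i}$, and then increase $\pi_K$ slightly, so that $\pi_K>0$ and $\sum_i\pi_iq^i<\Lambda$. For all finitely supported $Q\ll P$ we have
\begin{equation}\label{eq:separation}
Q(Y_K>0)\le\sum_{i=1}^K\pi_i\big(\log q+H_i(Q)\big).
\end{equation}
This extends to every $Q$ with bounded density, by conditioning on $\{\max_iY_i\le n\}$ and using bounded convergence.

Set $m_i=\pi_i+\dots+\pi_K$, so that $V(m)<\Lambda$, and define $Q$ by
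\[
\frac{dQ}{dP}=\prod_{i=2}^K\exp\Big(\frac{f_i(Y_i)-f_{i-1}(Y_{i-1})}{m_i}\Big).
\]
By~\eqref{eq:f} the partial products form a bounded martingale of mean one. Therefore
\[
m_i\big(H_i(Q)-H_{i-1}(Q)\big)=\E_Q\big[f_i(Y_i)-f_{i-1}(Y_{i-1})\big].
\]
Summing over $i\ge2$ gives $\sum_i\pi_iH_i(Q)=Q(Y_K>0)-f_1(1)$. Now~\eqref{eq:separation} says that $f_1(1)\le m_1\log q$. So $m$ is $q$-admissible, which contradicts Claim~\ref{cl:discrete}.
\end{proof}

\section{Upper bounds}\label{sec:upper}

In this section we obtain the upper bounds in Theorems~\ref{thm:max} and~\ref{thm:dim} from one covering estimate.

\begin{proposition}\label{pro:cover}
Let $a>0$ and $s\ge0$ satisfy $s>2-a/\Lambda$. For all large integers $n$ there is a random collection $\C_n$ of squares of diameter at most $e^{-n}$ that covers $\{x:N(x,2e^{-n})\ge an\}$, and
\[
\sum_n\E\Big[\sum_{S\in\C_n}\diam(S)^s\Big]<\infty.
\]
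\end{proposition}

We first derive the two upper bounds from it.

\begin{proof}[{\bf Proof of the upper bounds in Theorems~\ref{thm:max} and~\ref{thm:dim}}]
If $a>2\Lambda$, we can take $s=0$, so almost surely $\C_n$ is empty for all large $n$. Since $N(x,r)$ is monotone in $r$, this gives the upper bound in Theorem~\ref{thm:max}. In particular $u\le2\Lambda$ everywhere.

If $0<a<\alpha\le2\Lambda$, then every point with $u(x)\ge\alpha$ is covered by $\C_n$ for infinitely many $n$. So the set of these points has zero $s$-dimensional Hausdorff measure for $s>2-a/\Lambda$. Letting $a\uparrow\alpha$ we get
\begin{equation}\label{eq:upperdim}
\dim_H\{x:u(x)\ge\alpha\}\le2-\alpha/\Lambda\quad\text{a.s.}\qedhere
\end{equation}
\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{pro:cover}}]
By Claim~\ref{cl:discrete} we can fix $q$, $K$ and a $q$-admissible vector $m$ such that $V=V(m)$ satisfies $s>2-a/V$. Constants may depend on these choices.

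Let $r_i=\exp(-nq^i)$ for $0\le i\le K$. For $x\in[-1,1)^2$ let $S_i(x)$ be the half-open dyadic square containing $x$ with side length in $(r_i/8,r_i/4]$. Let $D_i$ be the disc of radius $r_i$ with the same center as $S_i(x)$, and let $D_{-1}$ be the disc of radius $3$ about the origin. For $i\ge0$, all points of $\partial D_i$ are at distance between $3r_i/4$ and $5r_i/4$ from $x$. For large $n$ the discs are nested.

Starting when $B$ first hits $\partial D_0$, record the indices of the circles $\partial D_i$ that it visits, omitting immediate repetitions, until it hits $\partial D_{-1}$. This gives a nearest-neighbor walk on $\{-1,\dots,K\}$. By optional stopping for $\log|B_t-x|$, the conditional probability of a step from $i$ to $i+1$, given the past, is
\[
\frac1q+O(1/n)\ \text{ if } i=0,\qquad\frac1{q+1}+O(1/n)\ \text{ if } 1\le i<K.
\]
Let $\widetilde\PP$ be the law of the Markov chain obtained by dropping the error terms.

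Let $G$ be the number of excursions of the walk from $0$ into $\{1,\dots,K\}$, and let $Y_i^g$ be the number of steps from $i-1$ to $i$ in the $g$-th excursion. Under $\widetilde\PP$ we have $\widetilde\PP(G\ge g)=q^{-g}$. Given $G$, the vectors $(Y_i^g)_{i\le K}$ are independent with law $P$, by the correspondence of Harris~\cite{Harris} between walks and branching processes. Define $F_0=0$ and, for $1\le i\le K$,
\[
F_i=\sum_{g=1}^Gf_i(Y_i^g),\qquad M_i=\sum_{\ell=1}^i\frac{F_\ell-F_{\ell-1}}{m_\ell}.
\]
The variable $M_i$ involves only the circles with index at most $i$, so it depends on $x$ only through $S_i(x)$. Let $\C_n$ consist of all squares $S_i(x)$, $1\le i\le K$, for which $M_i\ge anq^i/V$.

We check that $\C_n$ is a cover. An excursion of $B$ from $x$ that reaches distance $2r_0$ leaves $D_0$ and ends inside $D_K$. The endpoints of different such excursions therefore fall in different excursions of the walk, all of which reach $K$. Hence
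\[
N(x,2e^{-n})\le F_K=\sum_{i=1}^K(m_i-m_{i+1})M_i.
\]
If $M_i<anq^i/V$ for all $i$, then the right hand side is less than $an$, as required.

It remains to bound the tail of $M_i$. By~\eqref{eq:f} and $q$-admissibility, for every $g\ge0$,
\[
\widetilde\E\big[e^{M_i};\,G=g\big]=\widetilde\PP(G=g)\,e^{gf_1(1)/m_1}\le1.
\]
Whatever its past, the walk is absorbed within $K+1$ steps with probability at least $c$. So it makes more than $n^{3/2}$ steps with probability at most $Ce^{-cn^{3/2}}$. Any shorter trajectory has $G\le n^{3/2}$, and its probability is at most $e^{C\sqrt n}$ times its $\widetilde\PP$-probability. By Markov's inequality,
\[
\PP\big(M_i\ge anq^i/V\big)\le Ce^{-cn^{3/2}}+(n^{3/2}+1)\,e^{C\sqrt n}\,r_i^{a/V}.
\]
There are at most $Cr_i^{-2}$ squares $S_i(x)$. Thus for large $n$
\[
\E\Big[\sum_{S\in\C_n}\diam(S)^s\Big]\le e^{C\sqrt n}\sum_{i=1}^Kr_i^{\,s-2+a/V},
\]
which is summable.
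\end{proof}

\section{Lower bounds}\label{sec:lower}

In this section we complete the proofs of Theorems~\ref{thm:max} and~\ref{thm:dim} and prove Corollary~\ref{cor:time}. We construct points by prescribing part of the tree of crossings of the circles around them.

All trees are rooted, with the root in generation $1$, and every individual has a finite ordered set of children. Let $t_*$ be a large absolute constant, to be fixed in Section~\ref{sec:second}.

\begin{definition}\label{def:plan}
A \emph{plan} consists of the following.
\begin{itemize}
\item \emph{Depths} $t_*\le t_0<t_1<\cdots$, whose gaps $h_j=t_j-t_{j-1}$ satisfy
\begin{equation}\label{eq:gaps}
t_j^{2/3}\le h_j\le t_{j-1}\quad\text{and}\quad h_j\le h_{j+1}\le2h_j.
\end{equation}
\item Positive integers $k_1=1,k_2,\dots$ and non-empty sets $A_j\subseteq\Z_+^{k_j}$ such that
\begin{equation}\label{eq:size}
k_j+a_1+\dots+a_{k_j}\le t_j^2\quad\text{for all } a\in A_j.
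\end{equation}
\item For each $a\in A_j$, a rule which, given a list of $k_j$ individuals with $a_1,\dots,a_{k_j}$ children, selects an ordered list of $k_{j+1}$ distinct children. The rule depends only on $j$ and $a$.
\end{itemize}
Given a tree, the list of generation $1$ consists of the root. If the offspring numbers of the list of generation $j$ form a vector in $A_j$, then the rule defines the list of generation $j+1$. The tree \emph{follows the plan up to generation $J$} if the list of generation $J$ is defined.
\end{definition}

Let $\rho_j=h_j/(h_j+h_{j+1})\in[1/3,1/2]$. Let $p_j$ be the probability that $k_j$ independent variables with $\PP(\xi\ge k)=\rho_j^k$ form a vector in $A_j$, and set
\[
\cost(j)=\sum_{1\le i<j}\log(1/p_i).
\]
We say that the plan \emph{keeps $w$ lines at depth $t_{j-1}$} if, for every $J\ge j$ and every tree that follows the plan up to generation $J$, the listed individuals of generation $J$ have at least $w$ distinct ancestors in generation $j$.

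A plan is \emph{idle} in generation $j$ if it requires every listed individual to have exactly one child, and lists these children. In that case $p_j\ge(2/9)^{k_j}$, so $\log(1/p_j)\le2k_j$. We also note that~\eqref{eq:gaps} gives $t_j^{1/3}-t_{j-1}^{1/3}\ge1/3$, and hence
\begin{equation}\label{eq:index}
j\le3t_j^{1/3}.
\end{equation}

We need two results. The first says that Brownian motion realizes any plan of small enough cost.

\begin{proposition}\label{pro:realize}
Let $0<\beta\le2$ and consider a plan satisfying
\begin{equation}\label{eq:budget}
\cost(j+2)\le\beta t_j-\sqrt{t_j}\quad\text{for all } j\ge1.
\end{equation}
There is an event determined by $(B_t)_{t\le\tau}$, of probability at least $ce^{-4t_0}$ with $c$ absolute, on which there exists a non-zero finite measure $\mu$ with the following properties.
\begin{itemize}
\item[{\rm(i)}] If the plan keeps $w$ lines at depth $t$, then $N(x,e^{-t}/2)\ge w-1$ for all $x$ in the support of $\mu$.
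\item[{\rm(ii)}] If $t_{j+1}/t_j\to1$, then $I_s(\mu)=\iint|x-y|^{-s}\,d\mu(x)\,d\mu(y)$ is finite for all $0<s<2-\beta$.
\end{itemize}
\end{proposition}

The second shows how to keep many lines at a given cost.

\begin{lemma}\label{lem:insert}
Let $1<q\le2$ and $0<\alpha<\beta\Lambda$. There is $\gamma>0$ with the following property. Suppose that a plan is idle and satisfies $t_{j+1}=qt_j$ at all depths $t_j\ge d$. Let $n$ be one of its depths, sufficiently large in terms of $q,\alpha,\beta,d$. Then the plan can be modified at depths larger than $n^\gamma$, without changing the sequence of depths, so that
\begin{itemize}
\item[{\rm(a)}] it keeps $\alpha n$ lines at depth $n$ and is eventually idle;
\item[{\rm(b)}] $\cost(j)$ increases by at most $\beta t_j$, for every $j$;
\item[{\rm(c)}] every individual listed when the modification begins has listed descendants in all later generations.
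\end{itemize}
\end{lemma}

These are proved in Sections~\ref{sec:second} and~\ref{sec:insert}. To pass from positive probability to almost sure statements we cut the path into independent parts, a standard device that is used in this way, for instance, in~\cite[Section~2]{CPS}. For an integer $k$, let $\sigma_0=0$ and let $\sigma_{i+1}$ be the first time after $\sigma_i$ at which $|B-B_{\sigma_i}|=1/k$. Then $\sigma_k\le\tau$. After translation and Brownian scaling by the spatial factor $k$, the paths on $[\sigma_{i-1},\sigma_i]$, $1\le i\le k$, are independent copies of $(B_t)_{t\le\tau}$.

\begin{proof}[{\bf Proof of the lower bound in Theorem~\ref{thm:max}}]
Let $0<\alpha<2\Lambda$. Choose $\beta$ and $q\in(1,2]$ with $\alpha<\beta\Lambda$ and $\beta q^2<2$. Let $d$ be a large constant. For a large integer $n$, take the geometric sequence of depths with ratio $q$ that contains $n$ and has $t_0\in[d,qd)$. Start from the plan which is always idle and apply Lemma~\ref{lem:insert}. If $d$ is large enough, then by~\eqref{eq:index} the new plan satisfies
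\[
\cost(j+2)\le2(j+2)+\beta q^2t_j\le2t_j-\sqrt{t_j}.
\]
By Proposition~\ref{pro:realize}, with probability at least some $c>0$ independent of $n$, there is a point with $N(x,e^{-n}/2)\ge\alpha n-1$. Cutting the path into $n$ parts gives
\[
\PP\Big(\max_xN\big(x,e^{-n}/(2n)\big)<\alpha n-1\Big)\le(1-c)^n.
\]
The Borel--Cantelli lemma and monotonicity in $r$ finish the proof.
\end{proof}

\begin{proof}[{\bf Proof of the lower bound in Theorem~\ref{thm:dim}}]
The case $\alpha=0$ is trivial, since $u$ vanishes off the path. Let $0<\alpha\le2\Lambda$ and $\beta=\alpha/\Lambda$, and set
\[
q_\ell=1+1/\ell,\qquad\beta_\ell=\beta q_\ell^{-3},\qquad\alpha_\ell=\alpha q_\ell^{-4}<\beta_\ell\Lambda.
\]
We construct a sequence of plans satisfying~\eqref{eq:budget}, such that the $\ell$-th is eventually idle with ratio of depths $q_\ell$. The first is always idle, with ratio $2$ and a large $t_0$.

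Suppose that plan $\ell-1$ has been constructed. We first change its ratio to $q_\ell$ from a generation $J\ge\ell$ onwards, where $J$ lies far inside its final idle part. Then $h_{J+1}=h_J$, and~\eqref{eq:gaps} holds if $J$ is large. The resulting plan has $\cost(j)\le Cj$ with $C$ independent of $J$. Since $\beta_\ell q_\ell^2<\beta$, by~\eqref{eq:index} we can take $J$ so large that
\[
\cost(j+2)\le(\beta-\beta_\ell q_\ell^2)\,t_j-\sqrt{t_j}\quad\text{for all } j\ge J-2.
\]
Next we apply Lemma~\ref{lem:insert} with parameters $q_\ell,\alpha_\ell,\beta_\ell$, at a depth $n_\ell$ so large that the modification begins after generation $J+2$. This adds at most $\beta_\ell q_\ell^2t_j$ to $\cost(j+2)$ for $j\ge J$, and nothing for smaller $j$. So~\eqref{eq:budget} is preserved.

Each generation is changed only finitely many times, and hence the plans have a limit. It satisfies~\eqref{eq:budget} and $t_{j+1}/t_j\to1$. By (a) and (c) it keeps $\alpha_\ell n_\ell$ lines at depth $n_\ell$ for every $\ell\ge2$. By Proposition~\ref{pro:realize}, with positive probability the set $\{u\ge\alpha\}$ contains the support of a non-zero measure $\mu$ with $I_s(\mu)<\infty$ for all $0<s<2-\beta$. This property is invariant under scaling and translation, and it passes from a part of the path to the whole. Cutting the path into $k$ parts and letting $k\to\infty$ shows that it holds almost surely.

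If $\alpha=2\Lambda$, then $u=\alpha$ on the support of $\mu$ by the upper bound, and we are done. If $\alpha<2\Lambda$, then the energy bounds imply that $\mu$ vanishes on every set of Hausdorff dimension less than $2-\beta$. By the upper bounds of Section~\ref{sec:upper}, this applies to $\{u\ge\alpha+1/k\}$ for all $k$. So $\mu$ is carried by $\{u=\alpha\}$, which therefore has dimension at least $2-\beta$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{cor:time}}]
By scaling, Theorem~\ref{thm:max} holds for the path stopped on leaving any disc about the origin. Time $1$ lies between the exit times from the discs of radii $1/k$ and $k$ for large $k$. So the theorem also holds for the number $N'(x,r)$ of excursions completed by time $1$.

Almost surely, for all small $\epsilon$ and all $t\in[0,1]$,
\[
\frac{\sqrt\epsilon}{\log(1/\epsilon)}\le\max_{s\le\epsilon}|B_{t+s}-B_t|<\sqrt\epsilon\,\log(1/\epsilon).
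\]
The second inequality follows from L\'evy's modulus of continuity. The first follows from the Borel--Cantelli lemma applied to dyadic intervals, because $\PP(\max_{s\le t}|B_s|\le r)\le Ce^{-ct/r^2}$. Hence
\[
\max_xN'\big(x,\sqrt\epsilon\,\log(1/\epsilon)\big)\le R(\epsilon)\le1+\max_xN'\big(x,\sqrt\epsilon/\log(1/\epsilon)\big),
\]
and both sides are asymptotic to $\Lambda\log(1/\epsilon)$.
\end{proof}

\subsection{Proof of Proposition~\ref{pro:realize}}\label{sec:second}

Put $r_j=e^{-t_j}$ and $\eta_j=t_j^{-4}$. We define a nested family of closed discs, those of generation $j$ having radius $r_j$. Generations $0$ and $1$ each consist of one disc, centered at the origin. A disc of generation $j\ge1$ with center $z$ has as its children the discs centered at the points of $z+3r_{j+1}\Z^2$ within distance $\eta_jr_j$ of $z$.

Distinct children are at distance at least $r_{j+1}$ from each other. If $t_*$ is large, then by~\eqref{eq:gaps} they lie within distance $2\eta_jr_j$ of $z$, and there are at least $(\eta_je^{h_{j+1}}/3)^2$ of them. By~\eqref{eq:index} we can fix $t_*$ so large that the number $b_j$ of discs of generation $j$ also satisfies
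\begin{equation}\label{eq:number}
\log b_j\ge2(t_j-t_1)-j(8\log t_j+3)\ge2(t_j-t_1)-\sqrt{t_j}/2.
\end{equation}

Consider a chain of discs $D_0\supset D_1\supset\cdots$, one from each generation. We define a tree whose individuals are pieces of the path. The root is the piece from the first visit to $\partial D_1$ to the first visit to $\partial D_0$. A piece of generation $j$ starts on $\partial D_j$ and ends when it first hits $\partial D_{j-1}$. Its children are the successive subpaths that start on hitting $\partial D_{j+1}$ and end at the next visit to $\partial D_j$.

The first $j$ generations of this tree are determined by $B$ and $D_j$. Let $E(D_j)$ be the event that the tree follows the plan up to generation $j$. Remove the pieces of generation $j$ from the path stopped on $\partial D_0$, and let $\G(D_j)$ be the $\sigma$-field generated by the ordered sequence of remaining portions, with their endpoints, each parametrized from time $0$. The event $E(D_j)$ and the list of generation $j$ are $\G(D_j)$-measurable.

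\begin{claim}\label{cl:step}
On the event $E(D_j)$ we have
\[
\PP\big(E(D_{j+1})\,\big|\,\G(D_j)\big)=p_j\exp\big(O(t_j^{-2})\big),
\]
with an absolute implied constant.
\end{claim}

\begin{proof}[{\bf Proof}]
By the strong Markov property, given $\G(D_j)$ the pieces of generation $j$ are independent Brownian motions in $D_{j-1}$ conditioned on their exit points.

Let $z$ be the center of $D_{j+1}$. Since $\eta_{j-1}\le16\eta_j$, we have $\log|y-z|=-t_i+O(\eta_j)$ for $y\in\partial D_i$ and $i\in\{j-1,j,j+1\}$. So from any point of $\partial D_j$, Brownian motion hits $\partial D_{j+1}$ before $\partial D_{j-1}$ with probability $\rho_j+O(\eta_j)$. The Poisson kernel of $D_{j-1}$ is constant on $D_j$ up to a factor $1+O(\eta_j)$. Hence the same estimate holds for the conditioned motion, which is also a strong Markov process.

It follows that a piece has exactly $a$ children with conditional probability
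\[
\rho_j^a(1-\rho_j)\exp\big(O((a+1)\eta_j)\big).
\]
We multiply over the listed pieces, sum over $A_j$ and use~\eqref{eq:size}.
\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{pro:realize}}]
By~\eqref{eq:index} the sum $\sum_jt_j^{-2}$ is bounded by an absolute constant. So Claim~\ref{cl:step} gives, for every disc $D$ of generation $J$,
\begin{equation}\label{eq:first}
ce^{-\cost(J)}\le\PP(E(D))\le Ce^{-\cost(J)}.
\end{equation}

Let $D$ and $D'$ be discs of generation $J$ whose last common ancestor is in generation $j$, and write $D_i'$ for the ancestors of $D'$. For $i\ge j+2$ the pieces of generation $i$ in the tree of $D'$ stay in $D'_{j+1}$. This disc meets none of the circles in the chain of $D$. Hence $E(D)$ is $\G(D'_i)$-measurable. Applying Claim~\ref{cl:step} along the chain of $D'$ for $i=J-1,\dots,j+2$, we obtain
\begin{equation}\label{eq:second}
\PP\big(E(D)\cap E(D')\big)\le Ce^{\cost(j+2)-2\cost(J)}.
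\end{equation}
When $j+2\ge J$ this follows directly from~\eqref{eq:first}.

Let $\lambda_D$ be the uniform probability measure on $D$ and define
\[
\mu_J=\frac{e^{\cost(J)}}{b_J}\sum_D\1(E(D))\,\lambda_D,
\]
where the sum is over generation $J$. By~\eqref{eq:first} its total mass has mean at least $c$. The proportion of pairs $(D,D')$ whose last common ancestor is in generation $j$ is at most $1/b_j$. For such a pair and $0\le s<2$ we have $\iint|x-y|^{-s}\,d\lambda_D\,d\lambda_{D'}\le C_sr_{j+1}^{-s}$, also when $D=D'$. Thus~\eqref{eq:budget}, \eqref{eq:number} and~\eqref{eq:second} give
\begin{equation}\label{eq:energy}
\E[I_s(\mu_J)]\le C_se^{2t_1}\sum_{j\ge1}\exp\Big(st_{j+1}-(2-\beta)t_j-\sqrt{t_j}/2\Big).
\end{equation}

For $s=0$ the left hand side is the second moment of the total mass, and the series is bounded by an absolute constant. Since $t_1\le2t_0$, the Paley--Zygmund inequality shows that $\mu_J(\R^2)\ge c$ with probability at least $ce^{-4t_0}$. If $t_{j+1}/t_j\to1$, then the series also converges for all $s<2-\beta$.

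By Markov's inequality, at the price of halving the probability, we can add the requirement that $I_s(\mu_J)\le R_s$, with constants $R_s$ independent of $J$. We do this for $s=0$ and, in case (ii), for all rational $s\in(0,2-\beta)$. With probability at least $ce^{-4t_0}$ the resulting event occurs for infinitely many $J$. Let $\mu$ be a weak limit point along these $J$. It is non-zero, and (ii) holds by lower semicontinuity of the energy.

The union of the discs $D$ of generation $J$ for which $E(D)$ occurs is compact and decreases with $J$. So each $x$ in the support of $\mu$ is the intersection of a chain of discs whose tree follows the plan in all generations. Suppose that the plan keeps $w$ lines at depth $t_{j-1}$. Then at least $w$ pieces of generation $j$ have descendants in every generation. Each of these pieces comes arbitrarily close to $x$, and so visits $x$. Each ends on $\partial D_{j-1}$, at distance at least $r_{j-1}/2$ from $x$. This proves (i).
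\end{proof}

\subsection{Proof of Lemma~\ref{lem:insert}}\label{sec:insert}

\begin{proof}[{\bf Proof}]
Choose $\lambda<\Lambda$ and $\alpha'$ with $\alpha<\alpha'<\beta\lambda$, and choose $K\ge2$ with $q^K(q-1)\ge2\lambda$. Let $Q$ be given by Lemma~\ref{lem:duality} and put $g=\alpha'/Q(Y_K>0)$. Then $g(\log q+H_i(Q))<\beta q^i$ for $1\le i\le K$.

In the geometric part of the plan $\rho_j=1/(q+1)$, so the offspring law is that of Section~\ref{sec:duality}. By Stirling's formula, for $k,l\ge1$ the probability that $k$ individuals have exactly $l$ children in total is
\begin{equation}\label{eq:negbin}
\binom{k+l-1}{l}\frac{q^k}{(q+1)^{k+l}}=\exp\big(-k\psi(l/k)+O(\log(k+l))\big),
\end{equation}
where
\[
\psi(x)=x\log x+(1+x)\log\frac{1+q}{1+x}-\log q.
\]
Since $\psi(q)=(q-1)\log q$, we can choose $\hat q>q$ so close to $q$ that $\kappa=\psi(\hat q)/(\hat q-1)$ satisfies
\begin{equation}\label{eq:slack}
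g\big(\kappa+H_i(Q)\big)<\beta q^i\quad\text{for } 1\le i\le K.
\end{equation}

Relabel the generations so that $t_j=nq^j$. Let $G=\sum_y\lfloor gnQ(y)\rfloor$, where $y$ runs over the support of $Q$, and let $j_0$ be the largest $j$ with $G\hat q^{\,j-1}\le1$. Then $|j_0|=O(\log n)$. If we fix $0<\gamma<1-\log q/\log\hat q$, then $t_{j_0}>n^\gamma>d$ for large $n$.

We change the rules only for the first listed individual of generation $j_0$ and its descendants. The other lines remain idle. For (b) it suffices to show that the new rules have total cost at most $\beta t_j$ up to generation $j$, for each $j>j_0$. There are three stages.

\emph{Generations $j_0$ to $1$.} We require generation $j$ to contain exactly $\lceil G\hat q^{\,j-1}\rceil$ descendants, and list them all. By~\eqref{eq:negbin} the step from $i$ to $i+1$ costs $G\hat q^{\,i-1}\psi(\hat q)+O(\log n)$. So the cost up to generation $j\le1$ is at most
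\[
\kappa G\hat q^{\,j-1}+O(\log^2n)\le\frac{g\kappa}{q}\,t_j+O(\log^2n).
\]
We have $g\kappa/q<\beta$ by~\eqref{eq:slack}, and $t_j>n^\gamma$. Hence this is at most $\beta t_j$ for large $n$.

\emph{Generations $1$ to $K$.} Each of the $G$ individuals of generation $1$ founds a family. The type of a family in generation $i$ is the sequence $(y_1,\dots,y_i)$ of its sizes so far. We require the number of families of each type $y$ to be $\sum_{y'}\lfloor gnQ(y')\rfloor$, where $y'$ runs over the extensions of $y$ of length $K$.

In generations $i<K$ we list all these individuals, family by family, with the families sorted by type and ties broken by the previous order. The positions in the list occupied by families of a given type are then deterministic. So both the next requirement and the next list depend only on the vector of offspring numbers, as Definition~\ref{def:plan} demands. The probability of meeting the requirements from generation $1$ to generation $i$ is a multinomial probability, equal to $\exp(-gnH_i(Q)+O(\log n))$. Including the first stage, the cost up to generation $i$ is therefore at most
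\[
gn\big(\kappa+H_i(Q)\big)+O(\log^2n),
\]
which is at most $\beta t_i$ for large $n$ by~\eqref{eq:slack}.

\emph{Generations from $K$ on.} In generation $K$ we list only the first member of each surviving family. The number of these families is
\[
\sum_{y:\,y_K>0}\lfloor gnQ(y)\rfloor\in[\alpha n,\alpha'n]
\]
for large $n$. From then on the plan is idle. The step from $j$ to $j+1$ costs at most $2\alpha'n\le2\beta\lambda n\le\beta(t_{j+1}-t_j)$, by the choice of $K$.

This proves (b). The surviving families have distinct ancestors in generation $1$, and $t_0=n$, which gives (a). Property (c) is clear. Finally, the individuals subject to the new rules in generation $j$, together with their children, number at most $Ct_j$, and the number of other lines is bounded in terms of $d$ and $q$. So~\eqref{eq:size} holds for large $n$.
\end{proof}

\section{Two examples}\label{sec:examples}

In this section we prove Proposition~\ref{pro:bounds}. The first example gives the upper bound and the second gives the lower bound.

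\begin{example}\label{ex:upper}
Let $m=b\,\1_{[0,T)}$. By~\eqref{eq:derivative},
\[
\partial_z\Phi_m(0,0)=b\,(e^{1/b}-1)/T.
\]
So $m$ is admissible exactly when $b\ge1/\log(1+T)$. The least value of $b(1+T)$ under this constraint is $e$.

Now take $b=2/3$ and $T=\sqrt{e^{3/2}-1}>1$, so that the derivative equals $bT$. Raise the value of $m$ to $bT$ on a short interval $[0,\delta)$. By~\eqref{eq:monotone} the new function is admissible. Letting $\delta\to0$ we get
\[
\Lambda\le2bT=\frac43\sqrt{e^{3/2}-1}=2.487\ldots<\frac52.
\]
\end{example}

\begin{example}\label{ex:lower}
Let $T=3/2$ and $0<s_1<T$. Let $\nu$ be the finite measure on paths $(Z_s)_{s\ge s_1}$ under which $Z_{s_1}$ has density $s_1^{-2}e^{-z/s_1}$ and $Z$ then evolves as the Feller diffusion. We write $\nu[\,\cdot\,]$ for integration against $\nu$. By~\eqref{eq:feller},
\begin{equation}\label{eq:entrance}
\nu\big[1-e^{-vZ_s}\big]=\frac{v}{1+vs},
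\end{equation}
so $Z_s$ has density $s^{-2}e^{-z/s}$ on $(0,\infty)$. Define
\[
L_s=\begin{cases}
1+T\big(1-e^{-Z_s/(T-s)}\big)&\text{if } s<T,\\
(1+T)\,Z_s/Z_T&\text{if } s\ge T\text{ and } Z_T>0,\\
1&\text{if } s\ge T\text{ and } Z_T=0.
\end{cases}
\]
This is a non-negative martingale under $\nu$. It gives weight $1+T$ to the paths that survive until time $T$, and conditions them to survive forever. In particular,
\begin{equation}\label{eq:survive}
\nu[L_s;\,Z_s>0]\ge\frac{1+T}{T}=\frac53\quad\text{for all } s\ge s_1.
\end{equation}
\end{example}

\begin{claim}\label{cl:entropy}
The function $H(s)=\nu[L_s\log L_s]$ satisfies $H(s)\le1+s$ for all $s\ge s_1$.
\end{claim}

\begin{proof}[{\bf Proof}]
For $s<T$, formula~\eqref{eq:entrance} gives
\[
\nu[L_s-1]=1\quad\text{and}\quad\nu\big[(L_s-1)^2\big]=T^2\Big(\frac2T-\frac2{T+s}\Big)\le2s.
\]
The claim follows in this case because $x\log x\le(x-1)+(x-1)^2/2$ for $x\ge1$.

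Now let $s=T(1+x)$ with $x\ge0$, and consider the probability measure $\frac35L_s\1(Z_T>0)\,d\nu$. Under it $Z_T/T$ is exponential of mean $1$. Differentiating~\eqref{eq:feller} in $v$ and integrating over $Z_T$, we find that $Z_s/T$ has Laplace transform $(1+xv)^{-1}(1+(1+x)v)^{-1}$. For $x>0$ its density is therefore $e^{-z/(1+x)}-e^{-z/x}$. Hence $\log(Z_s/Z_T)$ has mean
\[
\phi(x)=(1+x)\log(1+x)-x\log x,
\]
and $H(s)=\frac53\big(\log\frac52+\phi(x)\big)$. For $\theta>0$ the maximum of $\phi(x)-\theta x$ is $-\log(1-e^{-\theta})$. Taking $\theta=9/10$ gives
\[
H(s)\le\frac53\log\frac{5/2}{1-e^{-9/10}}+\frac{3x}2\le\frac52+\frac{3x}2=1+s,
\]
since $(5/2)/(1-e^{-9/10})<4.3<e^{3/2}$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{pro:bounds}}]
By Example~\ref{ex:upper} it remains to prove that $\Lambda\ge5/3$. Let $m$ be admissible. Refining its partition, we may assume that $s_1<3/2$. With $\nu$ and $L$ as in Example~\ref{ex:lower}, write
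\[
X_i=\Phi_m(s_i,Z_{s_i})\quad\text{and}\quad a_i=\nu[L_{s_i}X_i].
\]
We will use the inequality $xy\le x\log x-x+e^y$, valid for $x\ge0$ and $y\in\R$.

By~\eqref{eq:derivative}, admissibility says that $\nu[e^{X_1/m_1}-1]\le1=\nu[L_{s_1}-1]$. Taking $x=L_{s_1}$ and $y=X_1/m_1$ and integrating, we get $a_1\le m_1H(s_1)$.

For $i\ge2$ take $x=L_{s_i}/L_{s_{i-1}}$ and $y=(X_i-X_{i-1})/m_i$ on the set where $L_{s_{i-1}}>0$. Both $x$ and $e^y$ have conditional mean $1$ given the path up to time $s_{i-1}$. Multiplying by $L_{s_{i-1}}$ and integrating, we get
\[
a_i-a_{i-1}\le m_i\big(H(s_i)-H(s_{i-1})\big).
\]
Finally we sum by parts, with $m_{K+1}=0$, and use~\eqref{eq:survive} and Claim~\ref{cl:entropy}:
\[
\frac53\le a_K\le\sum_{i=1}^K(m_i-m_{i+1})H(s_i)\le\sum_{i=1}^K(m_i-m_{i+1})(1+s_i)=m(0)+\int_0^\infty m(s)\,ds.\qedhere
\]
\end{proof}

\end{document}
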